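\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Wt}{W_{\rm tree}}
\newcommand{\Ws}{W_{\rm sph}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{center}
{\large\bf THE SHARP MASS--CHARGE INEQUALITY FOR BLACK HOLES\\ WITH ARBITRARY GAUGE COUPLINGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} We study the constraints of Einstein--Maxwell--scalar theory,
\[
R_g\ge \tfrac{n-1}{n-2}\big(|d\phi|^2+V(\phi,E)\big),\qquad \dv E=0,
\]
on asymptotically flat manifolds of dimension $3\le n\le 7$, with any number of black holes and no symmetry. The coupling $V$ is arbitrary. When there is either one Maxwell field or one real scalar field, we determine the infimum of the ADM mass at fixed charge. It is the largest subsolution of the Hamilton--Jacobi equation $F^2+|DF|^2=V$ that is convex in the charge, and it is given by a variational principle on trees. For one Maxwell field it agrees with the spherically symmetric extremality bound. For two Maxwell fields it can be smaller than the convex envelope of that bound by an arbitrarily large factor.
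\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Let $N$ be a connected Riemannian manifold, called the moduli space. Let $V:N\times\R^k\to\R$ be smooth, with $V(y,\cdot)$ a positive definite quadratic form for every $y$. Consider gravity coupled to a scalar field $\phi$ with values in $N$ and to $k$ Maxwell fields whose inverse gauge kinetic matrix is $V$. In suitable units, a maximal slice $(M^n,g)$ satisfies
\begin{equation}\label{con}
R_g\ge\kappa\big(|d\phi|^2+V(\phi,E)\big),\qquad \dv E=0,\qquad \kappa=\frac{n-1}{n-2}.
\end{equation}
Here $E=(E^1,\dots,E^k)$ are the electric displacement fields, and $V(\phi,E)=\sum_\alpha V(\phi,E_\alpha)$, where $E_\alpha\in\R^k$ are the components of $E$ in an orthonormal frame. Equality in (\ref{con}) is the constraint equation for time-symmetric data with no magnetic field and no further matter. We ask how small the mass can be when the total charge and the value of $\phi$ at infinity are given. The answer is known as the extremality bound. It is the threshold that enters the Weak Gravity Conjecture \cite{AMNV,HHRR}.

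For Einstein--Maxwell theory the bound is $m\ge|Q|$, by Gibbons and Hull \cite{GH} and by Gibbons, Hawking, Horowitz and Perry \cite{GHHP}. Gibbons, Kastor, London, Townsend and Traschen \cite{GKLTT} extended it to an exponential dilaton coupling, and Nozawa and Shiromizu \cite{NS} treated further theories modelled on supergravity. These proofs need no symmetry, but they use spinors and require couplings of a special form.

For general couplings, the bound has been derived for static, spherically symmetric black holes. Their mass is governed by a ``fake superpotential'' \cite{CD,ADOT}, that is, by a solution of
\begin{equation}\label{hj}
F(y)^2+|DF(y)|^2=V(y,Q),\qquad y\in N.
\end{equation}
See \cite[Appendix A.3]{HHRR}, \cite[Section 3]{AHR} and \cite{He}, and \cite{HL} for recent work in the same symmetry class. Etheredge and Heidenreich \cite[footnote 4]{EH} note that they know no theorem justifying this ansatz, and they raise the problem of relaxing it. To our knowledge, the bound without symmetry has remained unknown for general $V$, even with one scalar field and one Maxwell field.

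In this paper we find it for all theories with one Maxwell field and for all theories with one real scalar field. Throughout, $3\le n\le7$. A \emph{data set} is a smooth quadruple $(M,g,\phi,E)$ with the following properties.
\begin{itemize}
\item[\bf(D1)] {\bf Horizon}: $M$ is connected and orientable. Its boundary is nonempty, compact and minimal, with any number of components.
\item[\bf(D2)] {\bf Asymptotic flatness}: outside a compact set, $M$ is the exterior of a ball in $\R^n$. There $g_{ij}-\delta_{ij}=O_3(|x|^{-\tau})$ with $\tau>\frac{n-2}2$, and $R_g=O(|x|^{-\tau_1})$ with $\tau_1>n$. Moreover $E=O(|x|^{1-n})$, and $\phi$ has a limit $y\in N$ at infinity.
\item[\bf(D3)] {\bf Constraints}: (\ref{con}) holds.
\end{itemize}
A data set is \emph{exact} if equality holds in (\ref{con}). We call $y$ its modulus and denote its ADM mass by $m$. Its charge is
\[
Q=\frac1{c_n}\lim_{r\to\infty}\int_{|x|=r}\langle E,\nu\rangle\in\R^k,\qquad c_n=(n-2)|S^{n-1}|.
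\]
Let $\M(y,Q)$ be the infimum of $m$ over all data sets with modulus $y$ and charge $Q$.

\begin{Definition}
A subsolution for the charge $Q$ is a locally Lipschitz function $F:N\to\R$ with $F^2+|DF|^2\le V(\cdot,Q)$ almost everywhere.

A convex subsolution is a function $F:N\times\R^k\to[0,\infty)$ such that each $F(y,\cdot)$ is a seminorm and each $F(\cdot,Q)$ is a subsolution for $Q$.

A calibration is a map $w:N\to\R^k$ such that $w\cdot Q$ is a subsolution for $Q$, for every $Q\in\R^k$.
\end{Definition}

Equation (\ref{hj}) contains the unknown $F$ itself, and so does its Lagrangian
\[
L_Q(y,a,v)=\tfrac12\big(|v|^2+V(y,Q)-a^2\big).
\]
For equations of this type, Wang and Yan \cite{WY} introduced an implicitly defined action and compared such actions along curves by Gronwall's inequality; see also \cite{WWY}. We use this principle in the form due to Herglotz \cite{CCJWY}. The action along a path $\gamma:[0,T]\to N$ is the solution of
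\begin{equation}\label{ode}
\dot a=L_Q(\gamma,a,\dot\gamma).
\end{equation}
We allow paths to merge, as in Denef's split attractor flows \cite{De}. Let $\mathcal T\subset N\times\R^k\times(0,\infty)$ be the smallest set obeying three rules.
\begin{itemize}
\item[\bf(T1)] {\bf Leaves}: $(y,Q,a)\in\mathcal T$ whenever $a>\sqrt{V(y,Q)}$.
\item[\bf(T2)] {\bf Vertices}: if $(y,Q_i,a_i)\in\mathcal T$ for $i=1,2$, then $(y,Q_1+Q_2,a_1+a_2)\in\mathcal T$.
\item[\bf(T3)] {\bf Edges}: if $\gamma$ is smooth, $a$ solves (\ref{ode}) and $(\gamma(0),Q,a(0))\in\mathcal T$, then $(\gamma(T),Q,a(T))\in\mathcal T$.
\end{itemize}
Put
\[
\Wt(y,Q)=\inf\{a:(y,Q,a)\in\mathcal T\},
\]
and define $\Ws$ in the same way with the rule (T2) omitted.

\begin{Theorem}\label{var}
$\Ws(\cdot,Q)$ is the largest subsolution for $Q$, and $\Wt$ is the largest convex subsolution. If $k=1$ or $N$ is an open interval of $\R$, then for every $(y,Q)$ there is a calibration $w$ with $w(y)\cdot Q=\Wt(y,Q)$.
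\end{Theorem}

The next two theorems connect these functions with the mass. They hold for all $N$, $k$ and $V$.

\begin{Theorem}\label{low}
Every data set satisfies $m\ge w(y)\cdot Q$ for every calibration $w$.
\end{Theorem}

\begin{Theorem}\label{up}
If $a>\Wt(y,Q)$, there is an exact, conformally flat data set with modulus $y$, charge $Q$ and mass less than $a$.
\end{Theorem}

In the data of Theorem \ref{up}, each edge of a tree becomes a spherical region in which the scalar field varies. Each vertex becomes a shell filled with many small copies of the two subtrees. Theorems \ref{var}--\ref{up} together give our main result.

\begin{Theorem}\label{main}
Suppose that $k=1$ or that $N$ is an open interval of $\R$. Then, for every coupling $V$,
\[
\M(y,Q)=\Wt(y,Q)=\max\{w(y)\cdot Q:\ w\text{ is a calibration}\}.
\]
The infimum $\M$ is unchanged if only exact, conformally flat data sets are allowed.
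\end{Theorem}

For $V=e^{2\alpha y}Q^2$, the calibration $e^{\alpha y}/\sqrt{1+\alpha^2}$ gives the dilaton bound of \cite{GKLTT} for maximal data. We next compare Theorem \ref{main} with the spherical bound.

\begin{Theorem}\label{sph}
For all $N$, $k$ and $V$, the infimum of the mass over spherically symmetric data sets with modulus $y$ and charge $Q$ is $\Ws(y,Q)$. Moreover:
\begin{itemize}
\item[I.] if $k=1$, then $\M=\Ws$;
\item[II.] if $N$ is an open interval, then $\M\equiv\Ws$ if and only if $\Ws(y,\cdot)$ is convex for every $y$.
\end{itemize}
\end{Theorem}

When $\Ws$ is not convex, the natural guess is its convex envelope. This is the least total mass of widely separated spherical black holes, in the spirit of the convex hull condition \cite{CR}. The guess is false.

\begin{Theorem}\label{ex}
Let $N=\R$, $k=2$ and $0<d\le1$. There are a smooth coupling $V$ and a charge $Q$ such that
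\[
\M(0,Q)\le3d,\qquad\text{while}\qquad\sum_i\Ws(0,Q_i)\ge1\quad\text{whenever}\quad\sum_iQ_i=Q.
\]
\end{Theorem}

Three limitations should be stated. With several moduli and several Maxwell fields at once, we prove only that $\sup_ww(y)\cdot Q\le\M(y,Q)\le\Wt(y,Q)$. Our results concern maximal initial data and electric charges. Finally, we do not claim that the infimum is attained or that the nearly minimizing data are static.

\section{\sc Preliminaries}

In this section we fix notation and collect the known facts that we use.

\subsection{Mass and capacity}

We write $f=O_l(|x|^{-\tau})$ if $\partial^jf=O(|x|^{-\tau-j})$ for $0\le j\le l$. Let $\Gamma(x)=|x|^{2-n}$, so that $-\Delta\Gamma=c_n\delta_0$. The mass is normalized so that $(1+\frac m2\Gamma)^{4/(n-2)}\delta_{ij}$ has mass $m$. If $u>0$ and $\tilde g=u^{4/(n-2)}g$, then
\begin{equation}\label{conf}
R_{\tilde g}=u^{-\frac{n+2}{n-2}}(R_gu-4\kappa\Delta u),\qquad
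m(\tilde g)=m(g)-\frac2{c_n}\lim_{r\to\infty}\int_{|x|=r}\partial_\nu u.
\end{equation}
The second formula holds when $\Delta u$ is integrable and $u-1=O_2(|x|^{-\tau'})$ with $\tau'>\frac{n-2}2$.

We need the mass--capacity inequality. It is due to Bray \cite{Br} for $n=3$. The form below is the case $c=0$ of \cite[Theorem 1.5]{HM}.

\begin{Theorem}\label{cap}
Let $(M,g)$ satisfy {\rm(D1)} and the conditions on $g$ in {\rm(D2)}, where $O_2$ decay suffices, and let $R_g\ge0$. Let $v$ be harmonic, with $v=0$ on $\partial M$ and $v=1-\mathcal C|x|^{2-n}+o(|x|^{2-n})$ at infinity. Then $m\ge\mathcal C$.
\end{Theorem}

The flux of $\nabla v$ at infinity equals $c_n\mathcal C$.

\subsection{Subsolutions and the action}

Let $F$ be a subsolution for $Q$. Since $V(\cdot,Q)-F^2$ is continuous, mollification in charts shows that at \emph{every} point $y$ we have $|F(y)|\le\sqrt{V(y,Q)}$ and
\begin{equation}\label{lip}
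\limsup_{z\to y}\frac{|F(z)-F(y)|}{\operatorname{dist}(z,y)}\le\sqrt{V(y,Q)-F(y)^2}.
\end{equation}
The function $|F|$ is again a subsolution.

A solution of (\ref{ode}) satisfies $-\frac12a^2\le\dot a\le\frac12(|\dot\gamma|^2+V)$. Hence, if $a(0)\ge0$, it exists on $[0,T]$ and is nonnegative, and it is positive if $a(0)>0$. The value $a(T)$ is continuous and strictly increasing in $a(0)$.

A piecewise smooth path can be reparametrized so that it becomes smooth and constant near its endpoints. This can be done with an arbitrarily small change of $\gamma$ in the uniform norm and of $|\dot\gamma|^2$ in $L^1$, hence with an arbitrarily small change of $a(T)$.

\section{\sc Variational principle}

In this section we prove Theorem \ref{var}. We first characterize subsolutions by the action, then identify $\Wt$ and $\Ws$, and finally construct calibrations.

\subsection{Subsolutions and trees}

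\begin{Lemma}\label{dom}
A function $F:N\to[0,\infty)$ is a subsolution for $Q$ if and only if, for every smooth path $\gamma$ and every solution $a$ of (\ref{ode}),
\begin{equation}\label{domi}
a(0)>F(\gamma(0))\quad\Longrightarrow\quad a(T)>F(\gamma(T)).
\end{equation}
\end{Lemma}

\begin{proof}
Let $F$ be a subsolution and put $f=F\circ\gamma$. By (\ref{lip}), almost everywhere
\[
\dot f\le|\dot\gamma|\sqrt{V(\gamma,Q)-f^2}\le L_Q(\gamma,f,\dot\gamma).
\]
Thus $\frac d{dt}(a-f)\ge-\frac12(a+f)(a-f)$, and Gronwall's inequality gives (\ref{domi}).

Conversely, assume (\ref{domi}). By continuity, $F(\gamma(T))\le a(T)$ when $a(0)=F(\gamma(0))$. Short geodesics of unit speed then show that $F$ is locally Lipschitz. At a point $y$ of differentiability, letting $T\to0$ gives $DF(y)\cdot v\le L_Q(y,F(y),v)$ for every tangent vector $v$. The choice $v=DF(y)$ gives $F^2+|DF|^2\le V$.
\end{proof}

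\begin{Lemma}\label{largest}
$\Wt$ is the largest convex subsolution, and $\Ws(\cdot,Q)$ is the largest subsolution for $Q$. Both are absolutely homogeneous in $Q$.
\end{Lemma}

\begin{proof}
By (T1), both functions are finite and vanish at $Q=0$. For $\lambda\ne0$, the rules are invariant under $(Q,a)\mapsto(\lambda Q,|\lambda|a)$, with $\gamma(t)$ replaced by $\gamma(|\lambda|t)$. This gives homogeneity. Rule (T3) and the strict monotonicity of $a(T)$ give (\ref{domi}), so both functions are subsolutions in $y$. By (T2), $\Wt$ is subadditive in $Q$.

If $F$ is a convex subsolution, the set $\{(y,Q,a):a>F(y,Q)\}$ obeys (T1) and (T2), and it obeys (T3) by Lemma \ref{dom}. It therefore contains $\mathcal T$, and $F\le\Wt$. The same argument without (T2), for a fixed $Q$, gives $|F|\le\Ws(\cdot,Q)$ for every subsolution $F$.
\end{proof}

\subsection{Construction of calibrations}

The proof of the next lemma is a polygon argument of the kind used in viability theory \cite{AC}.

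\begin{Lemma}\label{select}
Let $N$ be an open interval and $F$ a convex subsolution. Put
\[
B(y)=\{\ell\in\R^k:\ell\cdot\xi\le F(y,\xi)\text{ for all }\xi\in\R^k\}.
\]
For every $y_0\in N$ and $\ell_0\in B(y_0)$ there is a calibration $w$ with $w(y_0)=\ell_0$.
\end{Lemma}

\begin{proof}
It suffices to construct $w$ on a compact interval $[y_0,y_1]\subset N$, with $w(y)\in B(y)$. We can then continue to the right, and argue in the same way to the left. On $[y_0,y_1]$, the functions $F(\cdot,\xi)$ and $V(\cdot,\xi)$ are bounded and Lipschitz, uniformly for $|\xi|=1$.

Let $y_0\le y<y+h\le y_1$ and $\ell\in B(y)$. Then $(\ell\cdot\xi)^2\le V(y,\xi)$, so for $A>0$ the formula
\[
\beta(\xi)=\big(V(y,\xi)-(\ell\cdot\xi)^2+Ah|\xi|^2\big)^{1/2}
\]
defines a norm. We claim that for a large $A$, independent of $y$, $h$ and $\ell$,
\begin{equation}\label{supp}
\ell\cdot\xi\le F(y+h,\xi)+h\beta(\xi)\qquad\text{for all }\xi.
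\end{equation}
We may assume $|\xi|=1$ and $\ell\cdot\xi>F(y+h,\xi)$. Since $\ell\cdot\xi\le F(y,\xi)$, there is $z\in[y,y+h)$ with $F(z,\xi)=\ell\cdot\xi$. On $[z,y+h]$ we have $F(\cdot,\xi)=\ell\cdot\xi+O(h)$ and $V(\cdot,\xi)=V(y,\xi)+O(h)$. For large $A$ it follows that $|\partial_yF(\cdot,\xi)|\le\beta(\xi)$ almost everywhere on this interval. Integration gives (\ref{supp}).

The right side of (\ref{supp}) is the support function of the sum of $B(y+h)$ and $h$ times the dual unit ball of $\beta$. Hence there is $\ell'\in B(y+h)$ with $|(\ell'-\ell)\cdot\xi|\le h\beta(\xi)$ for all $\xi$.

Divide $[y_0,y_1]$ into intervals of length $h$, repeat this step starting from $\ell_0$, and interpolate linearly. The resulting maps are uniformly Lipschitz, so a subsequence converges uniformly as $h\to0$. Its limit $w$ satisfies $w(y)\in B(y)$ and
\[
|(w(z')-w(z))\cdot\xi|\le\int_z^{z'}\sqrt{V(y,\xi)-(w(y)\cdot\xi)^2}\,dy\qquad(z<z').
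\]
Thus $w\cdot\xi$ is a subsolution for every $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
The first assertion is Lemma \ref{largest}. If $k=1$, homogeneity shows that $\pm\Wt(\cdot,1)$ are calibrations, and one of them has the required value. If $N$ is an interval, the Hahn--Banach theorem gives $\ell_0$ with $\ell_0\cdot\xi\le\Wt(y,\xi)$ for all $\xi$ and with equality at $\xi=Q$. Now apply Lemma \ref{select} to $F=\Wt$.
\end{proof}

\section{\sc Lower bound for the mass}

In this section we prove Theorem \ref{low}. A calibration combines the $k$ fields into one vector field, whose divergence is controlled by the energy of the scalar field. The resulting inequality is the condition on charged matter in \cite{GH}. We exploit it by a conformal change and Theorem \ref{cap}.

\begin{Lemma}\label{X}
Let $w$ be a calibration and $X=\sum_{l=1}^kw_l(\phi)E^l$. On any data set,
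\[
|X|^2+2|\dv X|\le R_g/\kappa\qquad\text{almost everywhere.}
\]
\end{Lemma}

\begin{proof}
The map $w\circ\phi$ is locally Lipschitz. Fix a point where it is differentiable, and an orthonormal frame $(e_\alpha)$ there. Since $\dv E=0$, we have $\dv X=\sum_\alpha e_\alpha(w\circ\phi)\cdot E_\alpha$. Apply (\ref{lip}) to the subsolution $w\cdot\xi$, where $\xi$ is the value of $E_\alpha$ at this point. We obtain
\[
2|\dv X|\le\sum_\alpha2|d\phi(e_\alpha)|\sqrt{V(\phi,E_\alpha)-(w\cdot E_\alpha)^2}\le|d\phi|^2+V(\phi,E)-|X|^2.
\]
The lemma follows from (\ref{con}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Since $R_g\ge0$, standard linear theory gives solutions $u_1>0$ and $u_2\ge0$ of
\[
4\kappa\Delta u_i=R_gu_i,\qquad u_i-1=O_2(|x|^{-\tau'}),\quad\tau'>\tfrac{n-2}2,
\]
with $\partial_\nu u_1=0$ and $u_2=0$ on $\partial M$. Integration by parts gives
\[
I_i:=\int_M\Big(|\nabla u_i|^2+\frac{R_g}{4\kappa}u_i^2\Big)=\lim_{r\to\infty}\int_{|x|=r}\partial_\nu u_i.
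\]
By (\ref{conf}), the metric $\tilde g=u_1^{4/(n-2)}g$ is scalar flat and has mass $m-2I_1/c_n$. The boundary remains minimal because $\partial_\nu u_1=0$.

The function $v=u_2/u_1$ satisfies $\dv(u_1^2\nabla v)=0$, so it is harmonic for $\tilde g$. It vanishes on $\partial M$, tends to $1$ at infinity, and has flux $I_2-I_1$. Theorem \ref{cap} gives $c_nm-2I_1\ge I_2-I_1$, that is,
\begin{equation}\label{I}
c_nm\ge I_1+I_2.
\end{equation}

On the other hand, by Lemma \ref{X},
\begin{align*}
\dv(u_1u_2X)&=u_2\langle\nabla u_1,X\rangle+u_1\langle\nabla u_2,X\rangle+u_1u_2\dv X\\
&\le|\nabla u_1|^2+|\nabla u_2|^2+\tfrac14(u_1^2+u_2^2)\big(|X|^2+2|\dv X|\big)\\
&\le\sum_{i=1}^2\Big(|\nabla u_i|^2+\frac{R_g}{4\kappa}u_i^2\Big).
\end{align*}
The field $u_1u_2X$ vanishes on $\partial M$. By (D2), its flux at infinity is $c_n\,w(y)\cdot Q$. Hence $c_n\,w(y)\cdot Q\le I_1+I_2$, and (\ref{I}) completes the proof.
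\end{proof}

\section{\sc Realization of trees by initial data}

In this section we prove Theorems \ref{up} and \ref{main}. We introduce a class of conformally flat supersolutions of the constraint, and we show that their moduli, charges and masses obey the rules (T1)--(T3). All derivatives in this section are Euclidean unless a metric is indicated.

\subsection{Models}

For a measure $\mu$ on $\R^n$ put $U[\mu]=\frac12\Gamma*\mu$, so that $-4\Delta U[\mu]=2c_n\mu$. We use the same notation for densities. We also put
\[
S(u,\phi,E)=\frac1{2c_n}\big(|\nabla\phi|^2u+V(\phi,E)u^{-3}\big).
\]

\begin{Definition}
A model is a triple $(\phi,E,\mu)$, with a finite nonempty set $P\subset\R^n$ of punctures, such that:
\begin{itemize}
\item[(i)] $\phi:\R^n\to N$ is smooth, locally constant near $P$, and constant outside a compact set;
\item[(ii)] $E=-\sum_{p\in P}q_p\nabla\Gamma(\cdot-p)$ with $q_p\in\R^k$;
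\item[(iii)] $\mu=\sum_{p\in P}m_p\delta_p+\rho\,dx$, where $m_p>0$, and $\rho$ is integrable and locally bounded on $\R^n\setminus P$;
\item[(iv)] $\rho\ge S(u,\phi,E)$ almost everywhere, where $u=1+U[\mu]$.
\end{itemize}
Its modulus is $\phi(\infty)$, its charge is $\sum q_p$, and its mass is $\mu(\R^n)$. It is exact if equality holds in (iv).
\end{Definition}

\begin{Lemma}\label{exact}
For every model there is an exact model with the same $\phi$ and $E$ and with no greater mass. Its density is $O(|x|^{2-2n})$ at infinity. It determines an exact, conformally flat data set with the same modulus, charge and mass.
\end{Lemma}

\begin{proof}
Let $\overline u=1+U[\mu]$ and $\underline u=1+\frac12\sum m_p\Gamma(\cdot-p)\le\overline u$. On $\R^n\setminus P$, the function $\underline u$ is harmonic, and $\overline u\in W^{2,r}_{\rm loc}$ for all $r<\infty$. They are a subsolution and a supersolution of
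\begin{equation}\label{lich}
-4\Delta u=|\nabla\phi|^2u+V(\phi,E)u^{-3}.
\end{equation}
Monotone iteration on an exhaustion by smooth bounded domains, followed by interior estimates, gives a smooth solution with $\underline u\le u\le\overline u$.

This solution is positive and superharmonic, so it extends superharmonically across $P$. Since $\inf u=1$, the Riesz decomposition gives $u=1+U[\mu']$, where $\mu'=\sum m_p'\delta_p+S(u,\phi,E)\,dx$. For any positive measure $\mu$, the mean of $2r^{n-2}U[\mu]$ over the sphere $|x-p|=r$ tends to $\mu(\{p\})$ as $r\to0$ and to $\mu(\R^n)$ as $r\to\infty$. Hence $m_p'\ge m_p$ and $\mu'(\R^n)\le\mu(\R^n)$, and $(\phi,E,\mu')$ is the required model.

Since $u\ge\underline u$, the density of $\mu'$ is $O(|x|^{2-2n})$ at infinity and $O(|x-p|^{n-4})$ near $p$. Therefore $u-1=O(|x|^{2-n})$ at infinity, and $u-\frac12m'_p\Gamma(\cdot-p)$ is bounded near $p$. Interior estimates on dyadic annuli give
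\[
u-1=O_3(|x|^{2-n}),\qquad\nabla\big(u-\tfrac12m_p'\Gamma(\cdot-p)\big)=O(|x-p|^{-1}).
\]

Put $g=u^{4/(n-2)}\delta_{ij}$ and $\tilde E=u^{-2n/(n-2)}E$. Then $\tilde E$ is divergence free for $g$ and has the same flux as $E$. By (\ref{conf}) and (\ref{lich}), equality holds in (\ref{con}) for $(g,\phi,\tilde E)$, and $g$ has mass $\mu'(\R^n)$.

It remains to find a horizon. The mean curvature for $g$ of a coordinate sphere of radius $r$ has the sign of $\frac{n-1}r+2\kappa\,\partial_ru/u$. It is negative for small spheres centred at the punctures and positive for large spheres. Minimize the $g$-area among boundaries that enclose the small spheres and lie inside a large one. Since $n\le7$, the minimizer is a smooth compact minimal hypersurface that does not touch these barriers \cite[Chapter 4]{Lee}. Let $M$ be the closure of the unbounded component of its complement.
\end{proof}

\begin{Lemma}\label{slack}
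Suppose that $u=1+U[\mu]$ is bounded on the support of $\nabla\phi$. For $\varepsilon>0$ let $u'=1+U[(1+\varepsilon)\mu]$. Then there is $\zeta>0$ such that
\[
(1+\varepsilon)S(u,\phi,E)\ge(1+\zeta)S(u',\phi,E).
\]
\end{Lemma}

\begin{proof}
For the electric term, use $u'\ge u$. For the scalar term, note that $u'/u=1+\varepsilon-\varepsilon/u$ stays below a constant smaller than $1+\varepsilon$ on the support of $\nabla\phi$.
\end{proof}

\subsection{Radial solutions}

The next lemma shows that (\ref{ode}) is the constraint in spherical symmetry. The function $\eta$ is the fraction of the charge enclosed by a sphere.

\begin{Lemma}\label{radial}
Let $-\infty\le t_*<T$. On $(t_*,T]$, let $\gamma$ be a smooth path and let $a\ge0$ and $\eta$ be locally Lipschitz functions. Put
\[
u(t)^2=\exp\int_t^Ta,\qquad s(t)=\int_t^Tu^2,
\]
and assume that $s\to\infty$ as $t\to t_*$. Regard $t$ as a function on $\R^n\setminus\{0\}$ through $s(t)=\Gamma(x)$, and put $\phi=\gamma(t)$ and $E=-\eta(t)Q\nabla\Gamma$. Then $u=1+\frac12a(T)\Gamma+O(\Gamma^2)$ at infinity, and almost everywhere
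\begin{align}
-4\Delta u-2c_nS(u,\phi,E)&=2u^{-3}|\nabla\Gamma|^2\big(\dot a-L_{\eta Q}(\gamma,a,\dot\gamma)\big),\label{rad1}\\
\dv E&=u^{-2}|\nabla\Gamma|^2\,\dot\eta\,Q.\label{rad2}
\end{align}
\end{Lemma}

\begin{proof}
On radial functions, $\Delta=|\nabla\Gamma|^2\partial_s^2$ and $\partial_s=-u^{-2}\partial_t$. Hence $\partial_su=a/(2u)$ and $-4\partial_s^2u=u^{-3}(2\dot a+a^2)$. Also $|\nabla\phi|^2=u^{-4}|\dot\gamma|^2|\nabla\Gamma|^2$ and $V(\phi,E)=V(\gamma,\eta Q)|\nabla\Gamma|^2$. The assertions follow by substitution.
\end{proof}

\subsection{Replacing dust by black holes}

Approximations of dust by many small Brill--Lindquist black holes were studied in \cite{Ko,BS}. In the next proposition the small objects are arbitrary models. This allows the construction to be iterated.

\begin{Proposition}\label{glue}
Let two models have the same modulus $y$, charges $Q_1,Q_2$ and masses $m_1,m_2$, and put $Q=Q_1+Q_2$. Let $\gamma:[0,T]\to N$ be smooth with $\gamma(0)=y$, and let $a$ solve (\ref{ode}) with $a(0)>m_1+m_2$. Then there is a model with modulus $\gamma(T)$, charge $Q$ and mass less than $a(T)$.
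\end{Proposition}

\begin{proof}
Denote the two models by $(\hat\phi_i,\hat E_i,\hat\mu_i)$, with functions $\hat u_i$ and densities $\hat\rho_i$. By Lemmas \ref{exact} and \ref{slack}, we may assume that for some $\zeta>0$
\begin{equation}\label{strict}
\hat\rho_i\ge(1+\zeta)S(\hat u_i,\hat\phi_i,\hat E_i),\qquad\hat\rho_i=O(|x|^{2-2n})\ \text{ at infinity},
\end{equation}
and that the sum $b$ of the two masses is still less than $a(0)$.

Lower $a(0)$ slightly and reparametrize $\gamma$. We may then assume that $\gamma$ is constant near $0$ and $T$, and it suffices to find a model of mass less than $a(T)+\varepsilon$ for a given $\varepsilon>0$.

\medskip\noindent{\bf Step 1: a background with dust.}
Choose $l>0$ with $lV(y,Q)\le2(a(0)-b)$. Put $\eta=1$ on $[0,T]$. For $t\le0$ put
\[
\gamma(t)=y,\qquad\eta(t)=\max(0,1+t/l),\qquad a(t)=a(0)\eta(t).
\]
Then $\dot a\ge L_{\eta Q}(\gamma,a,\dot\gamma)+b\dot\eta$ almost everywhere. Lemma \ref{radial}, with $t_*=-\infty$, gives fields $u_0,\phi_0,E_0$. Near the origin, $u_0$ and $\phi_0$ are constant and $E_0=0$.

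By (\ref{rad2}), $\sigma=c_n^{-1}u_0^{-2}|\nabla\Gamma|^2\dot\eta$ is a bounded probability density and $E_0=-Q\nabla\Gamma*\sigma$. The support of $\sigma$ is a compact subset of the interior of $\{\phi_0=y\}$. By (\ref{rad1}), $u_0=1+U[\rho_0]$ for a bounded density $\rho_0$ with
\[
\int\rho_0=a(T),\qquad\rho_0\ge S(u_0,\phi_0,E_0)+b\sigma/u_0.
\]
Multiply $\rho_0$ by a factor slightly larger than $1$ and change $u_0=1+U[\rho_0]$ accordingly, keeping $\sigma,\phi_0,E_0$ fixed. The term $b\sigma/u_0$ can only decrease. By Lemma \ref{slack}, after decreasing $\zeta$,
\begin{equation}\label{back}
\rho_*:=\rho_0-b\sigma/u_0\ge(1+\zeta)S(u_0,\phi_0,E_0),\qquad\int\rho_0<a(T)+\varepsilon.
\end{equation}

\medskip\noindent{\bf Step 2: the small copies.}
Let $K$ be large, so that the punctures of both models and the supports of $\nabla\hat\phi_i$ lie in $B_{K/2}=B(0,K/2)$. Let $h$ be small. Below, $C$ denotes constants independent of $K$ and $h$. The symbol $o(1)$ denotes quantities that tend to $0$ uniformly as $h\to0$ with $K$ fixed.

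Tile $\R^n$ by cubes of side $h$, and keep those cubes $D$ with $\int_D\sigma>0$. For each pair $j=(D,i)$ with $i\in\{1,2\}$, choose $x_j\in D$. We require the two points in $D$ to be at distance at least $h/4$ from each other and from $\partial D$. Put
\[
\theta_j=\int_D\sigma\le Ch^n,\qquad A_j=u_0(x_j)\in[1,C],\qquad\lambda_j=(\theta_j/A_j^2)^{1/(n-2)}.
\]
The balls $\Omega_j=B(x_j,h/8)$ are disjoint. Since $\lambda_j\le Ch^{n/(n-2)}$, for small $h$ the \emph{core} $G_j=B(x_j,K\lambda_j)$ lies in $B(x_j,h/16)$. The total volume of the cores is $o(1)$. For small $h$ we also have $\phi_0=y$ on all the retained cubes.

For a given $j=(D,i)$ write $z=(x-x_j)/\lambda_j$. Define $\phi(x)=\hat\phi_i(z)$ on $G_j$, and $\phi=\phi_0$ off the cores. This map is smooth, and its values lie in a fixed compact set. Put
\[
E_j(x)=A_j^2\lambda_j^{-1}\hat E_i(z),\qquad E=\sum_jE_j.
\]
The field $E_j$ is generated by charges $\theta_jq_p$ at the points $x_j+\lambda_jp$, where $p$ runs over the punctures of the $i$th model. So $E$ has total charge $Q$.

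Let $\mu_j$ be $\theta_j/A_j$ times the image of $\hat\mu_i|_{B_K}$ under $z\mapsto x_j+\lambda_jz$. Its density on $G_j$ is $A_j\lambda_j^{-2}\hat\rho_i(z)$, and
\begin{equation}\label{scale}
U[\mu_j](x)=A_jU[\hat\mu_i|_{B_K}](z).
\end{equation}
Choose $\Lambda$, independent of $K$ and $h$, such that for all fields $Y,Z$
\begin{equation}\label{Lam}
V(\phi,Y+Z)\le(1+\zeta/2)V(\phi,Y)+2c_n\Lambda|Z|^2.
\end{equation}
Put $\rho_e=\Lambda|E-E_j|^2$ on $G_j$ and $\rho_e=\Lambda|E-E_0|^2$ off the cores. Finally, let
\[
\mu=(\rho_*+\rho_e)\,dx+\sum_j\mu_j,\qquad u=1+U[\mu].
\]

\medskip\noindent{\bf Step 3: estimates.}
At a point $x$, let $\sum'$ denote the sum over those $j$ with $x\notin\Omega_j$. At most one index is omitted. Put $b_K=\hat\mu_1(B_K)+\hat\mu_2(B_K)$. We claim that
\begin{equation}\label{riem}
\sum\nolimits'U[\mu_j]=U[b_K\sigma/u_0]+o(1),\qquad\sum\nolimits'E_j=E_0+o(1).
\end{equation}
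Indeed, if $x\notin\Omega_j$, $x'\in G_j$ and $\xi\in D$, then $|x-\xi|\le C|x-x'|$. So for $r\le1$, the terms with $|x-x_j|\le r$ contribute at most
\[
C\int_{|x-\xi|\le r+Ch}|x-\xi|^{1-n}\,d\xi\le C(r+h).
\]
The corresponding parts of the integrals on the right of (\ref{riem}) obey the same bound. The remaining terms are Riemann sums for kernels that are bounded and uniformly continuous away from the origin. Letting $h\to0$ and then $r\to0$ proves (\ref{riem}). The same comparison of distances gives
\begin{equation}\label{sum}
\sum\nolimits'\theta_j|x-x_j|^{2-n}\le C\,\Gamma*\sigma(x)\le C.
\end{equation}

Next we show that
\begin{equation}\label{err}
\int\rho_e+\sup U[\rho_e]\le CK^{2-n}+o(1).
\end{equation}
Outside $G_j$ we have $|E_j|\le C\theta_j|x-x_j|^{1-n}$. Since $E_0$ is bounded, it follows that $\rho_e\le C\rho'+C\sum_j\rho_j'$, where
\[
\rho'=\Big|\sum\nolimits'E_j-E_0\Big|^2+\mathbf 1_{\bigcup G_j},\qquad\rho_j'=\theta_j^2|x-x_j|^{2-2n}\,\mathbf 1_{\Omega_j\setminus G_j}.
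\]
The density $\rho'$ is bounded by $C(1+|x|)^{2-2n}$ and tends to $0$ in measure. Thus it tends to $0$ in $L^1\cap L^n$, and $U[\rho']=o(1)$ by H\"older's inequality. The density $\rho'_j$ is radial about $x_j$, and $\theta_j=A_j^2\lambda_j^{n-2}$. Direct integration gives
\[
\int\rho_j'\le C\theta_jK^{2-n},\qquad\sup U[\rho_j']\le CK^{4-2n}.
\]
By Newton's theorem, $U[\rho'_j](x)\le CK^{2-n}\theta_j|x-x_j|^{2-n}$ for $x\notin\Omega_j$. Now (\ref{sum}) and $\sum\theta_j=2$ give (\ref{err}).

By (\ref{strict}), both $b-b_K$ and $\sup U[\hat\mu_i|_{\R^n\setminus B_K}]$ are at most $CK^{2-n}$. So is $\hat u_i(z)-1$ for $|z|\ge K$. Equations (\ref{back}), (\ref{riem}) and (\ref{err}) therefore give
\[
1+U[\rho_*+\rho_e]+\sum\nolimits'U[\mu_j]=u_0+O(K^{2-n})+o(1).
\]
By (\ref{scale}), the omitted term $U[\mu_j]$ is $A_j(\hat u_i(z)-1)+O(K^{2-n})$ on $G_j$, and it is $O(K^{2-n})$ on $\Omega_j\setminus G_j$. Also $u_0=A_j+o(1)$ on $G_j$. Put $\tilde u=A_j\hat u_i(z)$ on $G_j$ and $\tilde u=u_0$ off the cores. Since $\tilde u\ge1$, we conclude that away from the punctures
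\begin{equation}\label{ratio}
|u/\tilde u-1|\le CK^{2-n}+o(1).
\end{equation}

\medskip\noindent{\bf Step 4: the constraint and the mass.}
By (\ref{ratio}), we can choose $K$ large and then $h$ small so that
\[
u\le(1+\zeta)\tilde u,\qquad(1+\zeta/2)u^{-3}\le(1+\zeta)\tilde u^{-3}.
\]
On $G_j$, we use (\ref{Lam}), $u\ge1$ and (\ref{strict}) to obtain
\begin{align*}
S(u,\phi,E)&\le(1+\zeta)S(\tilde u,\phi,E_j)+\rho_e\\
&=(1+\zeta)A_j\lambda_j^{-2}S(\hat u_i,\hat\phi_i,\hat E_i)(z)+\rho_e\le A_j\lambda_j^{-2}\hat\rho_i(z)+\rho_e.
\end{align*}
Off the cores, (\ref{back}) gives in the same way
\[
S(u,\phi,E)\le(1+\zeta)S(u_0,\phi_0,E_0)+\rho_e\le\rho_*+\rho_e.
\]
In both cases the right side is at most the density of $\mu$. So $(\phi,E,\mu)$ is a model with modulus $\gamma(T)$ and charge $Q$. Its mass is
\[
\int\rho_*+b_K\int\frac\sigma{u_0}+\int\rho_e+o(1)\le\int\rho_0+CK^{2-n}+o(1).
\]
By (\ref{back}), this is less than $a(T)+\varepsilon$ for $K$ large and $h$ small.
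\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem \ref{up}]
Let $\mathcal S$ be the set of $(y,Q,a)$ for which some model has modulus $y$, charge $Q$ and mass less than $a$. We check the three rules for $\mathcal S$.

For $m>\sqrt{V(y,Q)}$, the Reissner--Nordstr\"om fields
\[
\phi\equiv y,\qquad E=-Q\nabla\Gamma,\qquad u^2=1+m\Gamma+\tfrac14\big(m^2-V(y,Q)\big)\Gamma^2
\]
solve (\ref{lich}). They form a model of mass $m$, with the atom $\sqrt{m^2-V(y,Q)}$ at the origin. This gives (T1).

For (T2), take models of masses $m_i<a_i$. Apply Proposition \ref{glue} with a constant path, with $m_1+m_2<a(0)<a_1+a_2$, and with $T$ so small that $a(T)<a_1+a_2$. For (T3), apply Proposition \ref{glue} with a second model of charge $0$ and very small mass, which exists by (T1).

Hence $\mathcal T\subset\mathcal S$. If $a>\Wt(y,Q)$, there is therefore a model with modulus $y$, charge $Q$ and mass less than $a$. Lemma \ref{exact} turns it into the required data set.
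\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{low} and \ref{up} give $w(y)\cdot Q\le\M(y,Q)\le\Wt(y,Q)$ for every calibration $w$, and the upper bound uses only exact, conformally flat data sets. By Theorem \ref{var}, some $w$ makes the two outer terms equal.
\end{proof}

\section{\sc Comparison with spherical black holes}

In this section we prove Theorems \ref{sph} and \ref{ex}. A data set is called spherically symmetric if $M=[0,\infty)\times S^{n-1}$ and $g,\phi,E$ are invariant under rotations.

\subsection{The spherical bound}

\begin{proof}[Proof of Theorem \ref{sph}]
If $Q=0$, the infimum and $\Ws$ both vanish, by Theorem \ref{low} with $w=0$ and the Schwarzschild metrics. Let $Q\ne0$.

In a spherically symmetric data set, $E=QY$, where $Y$ is the radial divergence-free field of charge $1$. So $(M,g,\phi,Y)$ is a data set for the theory with one Maxwell field and coupling $\xi^2V(y,Q)$. For this theory $\Ws(\cdot,Q)$ is a calibration. Theorem \ref{low} gives $m\ge\Ws(y,Q)$.

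Conversely, $\Ws(y,Q)$ is the infimum of $a(T)$ over paths $\gamma$ ending at $y$ and solutions of (\ref{ode}) with $a(0)>\sqrt{V(\gamma(0),Q)}$. We may take $\gamma$ smooth and constant near its endpoints. Extend $\gamma$ as a constant for $t<0$, and continue $a$ backwards as a solution of (\ref{ode}). It blows up at a finite time $t_*$, with $a=2/(t-t_*)+O(1)$.

Apply Lemma \ref{radial} with $\eta\equiv1$. Both $u$ and $s$ are comparable to $(t-t_*)^{-1}$ near $t_*$. We obtain a radial solution of (\ref{lich}) on $\R^n\setminus\{0\}$. As in Lemma \ref{exact}, it defines a solution of (\ref{con}) with equality, with modulus $y$, charge $Q$ and mass $a(T)$. The area of a coordinate sphere is proportional to $(u^2/s)^\kappa$, which tends to infinity at both ends. A sphere of least area is minimal, and its exterior is a spherically symmetric data set. This proves the first assertion.

If $\Ws$ is convex in the charge, it is a convex subsolution, so $\Ws\le\Wt\le\Ws$. For $k=1$, convexity follows from homogeneity. Conversely, $\Wt$ is always convex in the charge. Assertions I and II now follow from Theorem \ref{main}.
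\end{proof}

\subsection{Failure of the convex envelope}

\begin{proof}[Proof of Theorem \ref{ex}]
Put
\[
Q=(2,0),\qquad Q_\pm=(1,\pm2/d),\qquad e_\pm=(1,\mp d/2).
\]
Then $Q=Q_++Q_-$ and $e_\pm\cdot Q_\pm=0$. Choose $0<\varepsilon\le1$ with $14\varepsilon|Q_+|\le d$, and consider the quadratic forms
\[
V_0(\xi)=|\xi|^2,\qquad V_\pm(\xi)=(e_\pm\cdot\xi)^2+\varepsilon^2|\xi|^2.
\]
Let $V(y,\cdot)$ be a convex combination of these three forms, depending smoothly on $y$. We require it to equal $V_0$ for $y\le d$, $V_+$ at $y=d+\varepsilon$, and $V_-$ at $y=d+3\varepsilon$. Note that $V(y,\xi)\le4|\xi|^2$.

We first show that $\Ws(0,\xi)\ge|\xi_1|/2$ for every $\xi=(\xi_1,\xi_2)$. If $d|\xi_2|\le|\xi_1|$, then $|e_\pm\cdot\xi|\ge|\xi_1|/2$, so the constant $|\xi_1|/2$ is a subsolution for $\xi$. If $d|\xi_2|>|\xi_1|$, we use the subsolution
\[
F(y)=|\xi|\sin\big(\max(0,d-|y|)\big),
\]
for which $F(0)\ge|\xi_1|(\sin d)/d\ge|\xi_1|/2$. In both cases the bound follows from Lemma \ref{largest}. Consequently $\sum_i\Ws(0,Q_i)\ge1$ whenever $\sum_iQ_i=Q$.

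Next we estimate $\Wt$. Since $\Wt\le\sqrt V$,
\[
\Wt(d+\varepsilon,Q_+)\le\varepsilon|Q_+|,\qquad\Wt(d+3\varepsilon,Q_-)\le\varepsilon|Q_-|=\varepsilon|Q_+|.
\]
The functions $\Wt(\cdot,Q_\pm)$ are $2|Q_+|$-Lipschitz, so $\Wt(d,Q_\pm)\le7\varepsilon|Q_+|$. By subadditivity, $\Wt(d,Q)\le14\varepsilon|Q_+|\le d$. On $[0,d]$ we have $V(\cdot,Q)=4$, so $\Wt(\cdot,Q)$ is $2$-Lipschitz there. Theorem \ref{up} now gives $\M(0,Q)\le\Wt(0,Q)\le3d$.
\end{proof}

\end{document}
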